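\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
}

\newcommand{\mouf}{\mathbb{M}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\PSU}{\mathsf{PSU}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Sz}{\mathsf{Sz}}
\newcommand{\Ree}{\mathsf{Ree}}
\newcommand{\loc}{\mathcal{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}

\begin{document}

\title{Locally finite Moufang sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A central problem about Moufang sets is to decide to what extent they come from algebraic groups.
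We solve it when the little projective group is locally finite: every such proper Moufang set belongs to
$\PSL_2$, $\PSU_3$, a Suzuki group or a Ree group over a locally finite field.
We also prove the abelian root groups conjecture for special Moufang sets whose root groups are locally finite or locally nilpotent.
\end{abstract}

\section{Introduction}

Moufang sets, defined by J.~Tits in \cite{Tits}, are the doubly transitive permutation groups that behave like a simple algebraic group
of relative rank one acting on its minimal parabolic subgroups.
The standard examples come from algebraic groups and from their classical, twisted and mixed relatives.
E.~Callens and T.~De Medts \cite{CD} added the Moufang sets of mixed type $\mathsf{F}_4$ to this list, and they recalled the
question behind such constructions: must a Moufang set have an algebraic origin?
Some hypothesis is needed, as the non-split sharply $2$-transitive groups of \cite{RST} show.

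For finite Moufang sets, the answer is the classification theorem of Shult \cite{Shult} and of Hering, Kantor and Seitz \cite{HKS}.
For infinite ones there are positive results under various extra assumptions, for instance for locally finite Zassenhaus groups \cite{Kegel},
for groups acting on trees \cite{CapDM}, in finite Morley rank \cite{Wiscons}, and for abelian root groups of finite dimension \cite{Gr}.

In this paper we classify all Moufang sets whose little projective group is {\em locally finite}, i.e.\@ all of whose finitely generated
subgroups are finite. Apart from the affine groups of nearfields, they are the Moufang sets of the four families of groups of
Lie type of rank one over locally finite fields (Theorem~\ref{th:main}).
We assume nothing about the structure of the root groups or of the two-point stabilizers, and we do not assume that the group is linear.

The finite classification cannot simply be applied to the finite subgroups.
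A finite subgroup meets a root group in a group which acts freely, but has no reason to act transitively, on the other points of the relevant orbit.
So it is not clear at the outset that large finite Moufang subsets exist.
Finite groups with such a subgroup of even order were determined by Hering \cite{Hering}.
We treat all orders together, using consequences of the classification of the finite simple groups:
the $Z_p^*$-theorem and the known lists of strongly closed and strongly $p$-embedded subgroups.
These leave open the many simple groups with cyclic Sylow subgroups. We exclude those by a global argument, which combines
double transitivity with an ultraproduct.

Our second result concerns the conjecture that a {\em special} Moufang set has abelian root groups; see \cite{course}.
It is known when the root groups are solvable \cite{SW}, contain an involution \cite{DST}, or contain an element of prime order
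$p \equiv 1 \pmod 4$ \cite{Segev}. We prove it whenever a root group has a non-trivial normal subgroup which is locally finite or
locally nilpotent (Theorem~\ref{th:special}). Here nothing is assumed about the little projective group.
We do not settle the conjecture in general.

Section~\ref{se:setup} contains the definitions and the results that we quote.
Section~\ref{se:finite} is about finite permutation groups, and section~\ref{se:prime} deals with normal subgroups of prime order in a point stabilizer.
In section~\ref{se:class}, we construct a local system of quasisimple subgroups, identify the root groups, and reach the classification.
Section~\ref{se:special} is devoted to special Moufang sets, and does not depend on sections~\ref{se:finite}--\ref{se:class}.

\section{Setup}\label{se:setup}

Groups act on the right, $u^g = g^{-1}ug$ and $[u,g] = u^{-1}u^g$.
We write $F'$ for the derived group of $F$, and $C_p$ for a group of prime order $p$.
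A {\em local system} of a group is a set $\loc$ of finite subgroups such that each finite subset lies in one of them.
A statement holds {\em for large} $F \in \loc$ if it holds for all members containing a suitable finite subset.

\subsection{Moufang sets}

A {\em Moufang set} $\mouf = \bigl(X, (U_x)_{x \in X}\bigr)$ consists of a set $X$ with $|X| \geq 3$ and {\em root groups} $U_x \leq \Sym(X)$,
subject to two conditions:
\begin{compactenum}[(1)]
\item $U_x$ fixes $x$ and is regular on $X \setminus \{x\}$;
\item $U_x^g = U_{xg}$ for all $g$ in the {\em little projective group} $G := \langle U_x \mid x \in X \rangle$.
\end{compactenum}
The group $G$ is $2$-transitive, and $\mouf$ is {\em proper} if $G$ is not sharply $2$-transitive.
We fix two points $\infty, 0 \in X$, and we set $U := U_\infty$ and $B := G_\infty$, so that $U \unlhd B$.
Every non-trivial normal subgroup $N$ of $G$ is transitive, and therefore
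\begin{equation}\label{eq:NU}
	G = NU \quad \text{and} \quad B = N_\infty U .
\end{equation}

\begin{lemma}\label{le:normal}
Assume that $G$ is locally finite.
\begin{compactenum}[\rm (i)]
\item If $\mouf$ is not proper, then $G$ has a regular normal subgroup.
\item If $\mouf$ is proper and $1 \neq N \unlhd G$, then $N \cap U \neq 1$.
\end{compactenum}
\end{lemma}
\begin{proof}
Let $N$ be a non-trivial normal subgroup whose non-trivial elements fix at most one point. We claim that $G$ has a regular normal subgroup.
This is clear if $N_\infty = 1$. Otherwise, let $F \leq N$ be any finite subgroup with $1 \neq F_\infty \neq F$.
Then $F$ is a Frobenius group on $\infty F$.
If an orbit $\Delta$ of $F$ is not regular, then $|F| - |\Delta| \geq |F|/2$ non-trivial elements fix a point of $\Delta$.
Hence $\infty F$ is the only such orbit, and the Frobenius kernel of $F$ consists of $1$ and the elements of $F$ without fixed points in $X$.
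These subgroups $F$ form a local system of $N$. So the fixed point free elements of $N$, together with $1$, form a non-trivial subgroup.
It is normal in $G$, hence regular, which proves the claim.

Taking $N = G$ gives (i). For (ii), suppose that $N \cap U = 1$. Then $N_\infty$ centralizes $U$, so an element of $N$ fixing $\infty$ and $0$ is trivial.
The claim applies, and \eqref{eq:NU} for the regular normal subgroup gives $B = U$. Thus $\mouf$ is not proper.
\end{proof}

\subsection{Moufang sets of Lie type}\label{ss:lie}

Let $k$ be a locally finite field, i.e.\@ an algebraic extension of some $\FF_p$.
The groups of Lie type of rank one over $k$ are $\PSL_2(k)$; the group $\PSU_3(k)$, if $k$ has a quadratic extension;
and the Suzuki group $\Sz(k)$ for $p=2$ or the Ree group $\Ree(k)$ for $p=3$, if the Frobenius map of $k$ is the square of an automorphism.
Each defines a Moufang set: the points are the Borel subgroups, and the root groups are their unipotent radicals.
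We call these the Moufang sets {\em of Lie type over} $k$. Their little projective groups are locally finite.

\begin{theorem}[\cite{Shult, HKS}]\label{th:HKS}
Every finite proper Moufang set is of Lie type over a finite field.
\end{theorem}

We need some standard facts about these groups $L$ when $k = \FF_q$; see \cite{GLS}.
A Borel subgroup is a maximal subgroup of $L$. It has the form $N_L(R) = R \rtimes T$, where $R$ is a Sylow $p$-subgroup of $L$ and $T$ is a two-point stabilizer.
The exponent of $R$ divides $p^2$. The orbits of $T$ on $Z(R) \setminus \{1\}$ have length at least $(q-1)/2$.
The group $L$ has a faithful linear representation of degree at most $8$.
With finitely many exceptions, $L$ is simple, $[R,T] = R$, and the Schur multiplier of $L$ has order prime to $p$.

\subsection{Finite and locally finite groups}

An element $u$ of order $p$ in a finite group $Y$ is {\em isolated} if it is the only conjugate of $u$ in some Sylow $p$-subgroup containing it.
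The following is the $Z_p^*$-theorem.

\begin{theorem}[{\cite{Glauberman} for $p=2$; \cite{GR} for odd $p$}]\label{th:Z}
If $u$ is isolated in $Y$, then $[u,Y] \leq O_{p'}(Y)$. In particular, a non-abelian simple group has no isolated elements.
\end{theorem}

A subgroup $A$ of a Sylow subgroup $P$ of $L$ is {\em strongly closed} if $A^g \cap P \leq A$ for all $g \in L$.
A proper subgroup $Y$ of $L$ is {\em strongly $p$-embedded} if $p$ divides $|Y|$ but does not divide $|Y \cap Y^g|$ for any $g \notin Y$.

\begin{theorem}[{\cite{Foote} for $p=2$; \cite{FF} for odd $p$}]\label{th:FF}
Let $P$ be a Sylow $p$-subgroup of a finite non-abelian simple group $L$, and let $A$ be strongly closed, with $1 < A < P$. Then one of the following holds.
\begin{compactenum}[\rm (i)]
\item $P$ is abelian, and $A$ contains all its elements of order $p$.
\item $L$ is of Lie type of rank one in characteristic $p$.
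\item $|A| = p = 3$ and $L \cong \mathsf{G}_2(q)$ with $3 \nmid q$.
\item $L$ is sporadic.
\end{compactenum}
\end{theorem}

\begin{theorem}[{\cite[Theorem 7.6.1]{GLS}}]\label{th:emb}
Let $L$ be a finite simple group containing $C_p \times C_p$ and having a strongly $p$-embedded subgroup.
Then $L$ is of Lie type of rank one in characteristic $p$, or $L$ is $\Alt(2p)$, $\PSL_3(4)$, ${}^2\mathsf{F}_4(2)'$ or a sporadic group.
\end{theorem}

\begin{theorem}[Belyaev, Borovik, Hartley--Shute, Thomas; see \cite{HS, Thomas}]\label{th:linear}
An infinite simple periodic linear group is a simple group of Lie type, possibly twisted, over a locally finite field.
\end{theorem}

We will also use {\em coprime generation} \cite[Theorem 6.2.4]{Gorenstein}: if $E \cong C_p \times C_p$ acts on a finite $p'$-group $O$,
then $O$ is generated by the centralizers $C_O(e)$, $1 \neq e \in E$.

\begin{lemma}\label{le:char}
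Let $V \neq 1$ be a locally finite group which contains no subgroup $C_p \times C_p$, for any prime $p$.
Then $V$ has a characteristic subgroup of prime order.
\end{lemma}
\begin{proof}
The finite subgroups of $V$ have cyclic or generalized quaternion Sylow subgroups.
Let $O$ be the largest normal subgroup of $V$ without involutions.
Finite groups with cyclic Sylow subgroups are metabelian, so $O$ is metabelian.
If $O \neq 1$, the last non-trivial term of its derived series has at most one subgroup of each prime order, and we are done.

If $O = 1$, then $V$ contains an involution $t$, which is isolated in every finite subgroup containing it.
By Theorem~\ref{th:Z}, the normal subgroup $[t,V]$ has no involutions, so it is trivial.
Thus $t$ is central, and therefore it is the only involution of $V$.
\end{proof}

\section{Finite permutation groups}\label{se:finite}

Let $p$ be a prime. A {\em $p$-triple} $(F,\Omega,Q)$ consists of a finite group $F$, a transitive $F$-set $\Omega$ with $|\Omega|>1$ and a base point $\infty$,
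and a subgroup $Q \unlhd F_\infty$ of order divisible by $p$, such that each element of order $p$ in $Q$ fixes only~$\infty$.
The action need not be faithful. Two consequences of the definition will be used throughout.
\begin{compactenum}[(P1)]
\item $|\Omega| \equiv 1 \pmod p$. So every $p$-subgroup of $F$ has a fixed point, and a $p$-subgroup meeting $Q$ non-trivially fixes $\infty$.
\item If $u \in Q$ is a non-trivial $p$-element and $u^g$ fixes $\infty$, then $g$ fixes $\infty$, and $u^g \in Q$. In particular, $C_F(u) \leq F_\infty$.
\end{compactenum}

\begin{lemma}\label{le:quot}
Let $(F,\Omega,Q)$ be a $p$-triple, and let $K \unlhd F$ be intransitive.
Then $K \cap Q$ is a $p'$-group, and $(F/K, \Omega/K, QK/K)$ is a $p$-triple.
\end{lemma}
\begin{proof}
Let $u \in Q$ be a non-trivial $p$-element. It acts on $\infty K$ with one fixed point, so the common length of the $K$-orbits is $1$ modulo $p$.
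Hence $u$ has a fixed point in each $K$-orbit that it stabilizes, so it stabilizes only $\infty K$. In particular $u \notin K$.
Since every element of order $p$ in $QK/K$ is the image of such an element $u$, the lemma follows.
\end{proof}

If $K$ is maximal among the intransitive normal subgroups, then all non-trivial normal subgroups of $F/K$ are transitive on $\Omega/K$. We consider this situation next.

\begin{lemma}\label{le:socle}
Let $(F,\Omega,Q)$ be a $p$-triple in which every non-trivial normal subgroup of $F$ is transitive, and let $N$ be a minimal normal subgroup.
Then either $N$ is a $p'$-group, or $N$ is non-abelian simple and $C_F(N) = 1$.
\end{lemma}
\begin{proof}
The action is faithful, because its kernel is intransitive.
Assume that $p$ divides $|N|$. By (P1), the transitive group $N$ is not a $p$-group.
So $N = L_1 \times \dots \times L_m$, where the $L_i$ are non-abelian simple groups of order divisible by $p$.

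Suppose first that $N \cap Q$ is a $p'$-group. Take $u \in Q$ of order $p$, and a Sylow $p$-subgroup $P \ni u$ of $Y := N\langle u \rangle$.
If $g \in Y$ and $u^g \in P$, then $u^g \in Q$ by (P1) and (P2), and so $[u,g] \in N \cap Q \cap P = 1$.
Thus $u$ is isolated in $Y$, and $[u,N] \leq N \cap O_{p'}(Y) = 1$. By (P2), $N$ fixes $\infty$, a contradiction.

So there is an element $u = u_1 \dotsm u_m \in N \cap Q$ of order $p$, with $u_i \in L_i$ and, say, $u_1 \neq 1$.
Suppose that $m \geq 2$. The group $L_2$ is normal in the transitive group $N$, so it does not fix $\infty$.
By (P2), $L_1 \cap Q$ is therefore a $p'$-group.
Let $P = P_1 \times \dots \times P_m$ be a Sylow $p$-subgroup of $N$ containing $u$.
If $g \in L_1$ and $u_1^g \in P_1$, then $u^g \in P$, so $u^g \in Q$ and $[u_1,g] = [u,g] \in P_1 \cap Q = 1$.
Hence $u_1$ is isolated in $L_1$, contradicting Theorem~\ref{th:Z}. So $m=1$.
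Finally, the normal subgroup $C_F(N)$ centralizes $u$, so it fixes $\infty$ and is trivial.
\end{proof}

\begin{lemma}\label{le:simple}
For each prime $p$ there are an integer $n_p$ and a finite set $\mathcal{E}_p$ of isomorphism types of simple groups with the following property.
If $(L,\Omega,Q)$ is a $p$-triple, and $L$ is non-abelian simple and not in $\mathcal{E}_p$, then one of the following holds.
\begin{compactenum}[\rm (a)]
\item $L$ is of Lie type of rank one in characteristic $p$, the group $L_\infty$ is a Borel subgroup, and $|Q| > p$.
\item $Q$ does not contain $C_p \times C_p$, and $L$ embeds in $\GL_{n_p}$ over a field of characteristic different from $p$.
\end{compactenum}
\end{lemma}
\begin{proof}
Let $P \leq L_\infty$ be a Sylow $p$-subgroup of $L$. Then $A := P \cap Q$ is a Sylow $p$-subgroup of $Q$, and it is strongly closed by (P2).

Suppose that $L$ is of Lie type of rank one over $\FF_q$, with $q$ a power of $p$.
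The maximal subgroup $N_L(P)$ fixes the unique fixed point of $P$, so it equals $L_\infty$.
If $|Q| = p$, then $Q \leq Z(P)$ and hence $(q-1)/2 \leq p-1$. So (a) holds, with finitely many exceptions.

For the remaining groups we apply Theorem~\ref{th:FF}. In its case (iii) we have (b), and case (iv) concerns finitely many groups.
So we may assume that $A$ contains all elements of order $p$ in $P$; this covers the possibility $A = P$.
Then $Q$ contains all elements of order $p$ in $L_\infty$, so $L_\infty$ is strongly $p$-embedded.
If $P$ contains $C_p \times C_p$, Theorem~\ref{th:emb} leaves finitely many groups.

Otherwise $P$ has a unique subgroup of order $p$. By Theorem~\ref{th:Z}, $p$ is odd, and hence $P$ is cyclic.
Consequently $\Alt(2p)$ is not a section of $L$. This bounds the degree of $L$ if $L$ is alternating.
It bounds the rank if $L$ is of Lie type, since the Weyl group is a section of $L$.
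Only finitely many groups of Lie type in characteristic $p$ have cyclic Sylow $p$-subgroups.
By the classification of the finite simple groups, all but finitely many of our groups are therefore of Lie type,
of bounded rank and in characteristic different from $p$. These satisfy (b).
\end{proof}

\section{Normal subgroups of prime order}\label{se:prime}

We return to Moufang sets. The next theorem will remove case (b) of Lemma~\ref{le:simple}.
The ultraproduct in its proof is the usual device behind Mal'cev's local theorem for linear groups.

\begin{theorem}\label{th:prime}
Let $\mouf$ be an infinite Moufang set with $G$ locally finite. Let $Z \leq U$ be a subgroup of prime order which is normal in $B$,
and let $D$ be its normal closure in $G$. Then $Z \not\leq D'$.
\end{theorem}
\begin{proof}
Write $Z = \langle z \rangle$ and $p = |Z|$. For $x = \infty g$, the group $Z_x := Z^g$ depends only on $x$.
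Since $D$ is transitive, it is infinite, and the groups $Z_x$ are conjugate in $D$.
Suppose that $Z \leq D'$. Then $D$ is perfect.
Let $\loc$ be the set of subgroups $F$ which are generated by finitely many groups $Z_x$ and satisfy $Z \leq F'$. This is a local system of $D$.

\medskip\noindent{\bf Step 1.} {\em Each $F \in \loc$ has a unique maximal normal subgroup $K_F$.}

The orbit $\infty F$ has length $1$ modulo $p$, so it contains the fixed point $x$ of each $Z_x \leq F$.
Hence $F$ is generated by $F$-conjugates of $Z$. It follows that $F$ is perfect and that $(F, \infty F, Z)$ is a $p$-triple.
A transitive normal subgroup $K$ satisfies $F = KZ$, hence $K = F$. So all proper normal subgroups are intransitive.

Suppose that $K_1$ and $K_2$ are distinct maximal normal subgroups.
Then $F/(K_1 \cap K_2) = L_1 \times L_2$ with $L_1, L_2$ non-abelian simple, and $z$ maps to a pair $(z_1,z_2)$ with $z_1, z_2 \neq 1$.
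By Lemma~\ref{le:quot}, this quotient belongs to a $p$-triple with $Q = \langle (z_1,z_2) \rangle$.
Let $P_i \ni z_i$ be a Sylow $p$-subgroup of $L_i$. If $g \in L_1$ and $z_1^g \in P_1$, then (P1) and (P2) give $(z_1^g, z_2) \in Q$, so $z_1^g = z_1$.
Thus $z_1$ is isolated in $L_1$, a contradiction.

\medskip\noindent{\bf Step 2.} {\em The group $D$ is simple, and linear in characteristic different from $p$.}

Let $L_F := F/K_F$. Choose an ultrafilter on $\loc$ containing the set $\{F \mid F \geq F_0\}$ for each $F_0 \in \loc$, and let $L^*$ be the ultraproduct of the groups $L_F$.
The projections $F \to L_F$ define a homomorphism $D \to L^*$ whose kernel $K$ does not contain $z$.
If $J$ is a proper normal subgroup of $D$, then $z \notin J$, so $J \cap F \leq K_F$ for all $F$, and hence $J \leq K$.
Thus $K$ is the largest proper normal subgroup of $D$, and so $K \unlhd G$.
If $K \neq 1$, then $K$ is transitive and $D = KZ$, which is impossible because $D$ is perfect.
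So $D$ is simple and embeds in $L^*$.

In particular $L^*$ is infinite, so $L_F \notin \mathcal{E}_p$ for almost all $F$.
By Lemma~\ref{le:quot}, each $L_F$ belongs to a $p$-triple with $|Q| = p$. Hence almost all $L_F$ satisfy Lemma~\ref{le:simple}(b).
It follows that $L^*$ embeds in $\GL_{n_p}$ over an ultraproduct of fields of characteristic different from $p$,
and this field again has characteristic different from $p$.

\medskip\noindent{\bf Step 3.} {\em The final contradiction.}

By double transitivity, the finite groups $\langle Z_x, Z_y \rangle$ with $x \neq y$ all have the same order $m$. Therefore
\begin{equation}\label{eq:law}
	[z,g]^m = 1
\end{equation}
for all $g \in D$.
Take the Zariski closure of $D$ over an algebraically closed field. As $D$ is infinite and simple, this closure is connected and not solvable,
and $D$ embeds as a dense subgroup in its adjoint semisimple quotient $\mathbf{L}$.
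By density, \eqref{eq:law} holds for all $g \in \mathbf{L}$.

The element $z$ is semisimple and non-trivial in $\mathbf{L}$. So it lies in a maximal torus, and $t := \alpha(z) \neq 1$ for some root $\alpha$.
Let $u_{\pm\alpha}$ be the standard parametrizations of the corresponding root subgroups, and take $g = u_\alpha(1)u_{-\alpha}(s)$. Then
\[ [z,g] = (g^z)^{-1} g = u_{-\alpha}(-ts)\, u_\alpha(1-t^{-1})\, u_{-\alpha}(s) . \]
This is the image of a matrix of trace $2 + (1-t^{-1})(1-t)s$ under a homomorphism $\SL_2 \to \mathbf{L}$ with finite kernel.
The trace takes infinitely many values as $s$ varies, contradicting \eqref{eq:law}.
\end{proof}

\section{The locally finite Moufang sets}\label{se:class}

In sections~\ref{ss:local} and~\ref{ss:root}, we assume that $\mouf$ is an infinite proper Moufang set and that $G$ is locally finite.

\subsection{Construction of quasisimple subgroups}\label{ss:local}

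\begin{lemma}\label{le:E}
The group $U$ has a subgroup $E \cong C_r \times C_r$ for some prime $r$.
\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{le:char}, $U$ has a subgroup $Z \unlhd B$ of prime order. Let $D$ be its normal closure in $G$.
The transitive group $D$ does not centralize $Z$, so $D' \neq 1$.
Every non-trivial normal subgroup $N$ of $G$ is transitive, so $D \leq NZ$, and hence $D' \leq N$.

By Lemma~\ref{le:normal}(ii), $D' \cap U \neq 1$. By Lemma~\ref{le:char} again, $D' \cap U$ has a subgroup $Z_1 \unlhd B$ of prime order.
Its normal closure $D_1$ also satisfies $D_1' \neq 1$. Therefore $Z_1 \leq D' \leq D_1'$, contradicting Theorem~\ref{th:prime}.
\end{proof}

For a finite subgroup $F \leq G$, we write $\Omega_F := \infty F$ and $Q_F := U \cap F$.
Let $\loc$ now be the set of finite subgroups $F \geq E$ which are generated by the $F$-conjugates of $Q_F$ and satisfy $0 \in \Omega_F$.

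This is a local system of $G$. Indeed, take finitely many elements $u_i \in U_{x_i}$, including generators of $E$, with $0$ and $\infty$ among the points $x_i$.
Pick a point $y$ different from all $x_i$, elements $v_i \in U_y$ with $x_i v_i = \infty$, and $w \in U$ with $yw = 0$.
Let $F$ be generated by $w$ and all $u_i$ and $v_i$. Then $y$ and all $x_i$ lie in $\Omega_F$, so each generator is $F$-conjugate to an element of $Q_F$.
Thus $F \in \loc$.

Notice that $X$ is the union of the sets $\Omega_F$, and that $(F,\Omega_F,Q_F)$ is a $p$-triple for every prime $p$ dividing $|Q_F|$.

\begin{lemma}\label{le:quasi}
Let $F \in \loc$. Then $Z(F)$ is the kernel of the action on $\Omega_F$.
The last term $N_F$ of the derived series of $F$ is quasisimple and transitive on $\Omega_F$, and $Z(N_F) = N_F \cap Z(F)$.
\end{lemma}
\begin{proof}
Let $K \unlhd F$ be intransitive on $\Omega_F$. Applying Lemma~\ref{le:quot} to all primes dividing $|Q_F|$, we get $K \cap Q_F = 1$.
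Hence $K_\infty$ centralizes $Q_F$.
Let $Y := KE$, so that $Y_\infty = K_\infty E$ centralizes $E$. Take $1 \neq e \in E$.
By (P1) and (P2), $e$ is isolated in $Y$. So $e^g \in e\,O_{r'}(Y)$ for all $g \in Y$.
By coprime generation and (P2), $O_{r'}(Y)$ fixes $\infty$. Thus $e^g$ fixes $\infty$ for all $g \in Y$, and so $Y$ fixes $\infty$.
It follows that $K$ centralizes $Q_F$ and its conjugates, i.e.\@ $K \leq Z(F)$.

Conversely, $Z(F)$ fixes $\infty$ by (P2), so it acts trivially on $\Omega_F$.
Hence $Z(F)$ is the kernel of the action, and Lemma~\ref{le:socle} applies to $F/Z(F)$ and the prime $r$.
A minimal normal subgroup $L$ of $F/Z(F)$ is not an $r'$-group, because it would then fix $\infty$ by coprime generation.
So $L$ is non-abelian simple, with trivial centralizer.
Outer automorphism groups of finite simple groups are solvable, so $N_F$ maps onto $L$. The lemma follows.
\end{proof}

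Let $L_F := N_F/Z(N_F)$ and $S := \bigcup_{F \in \loc} N_F$.
Each perfect subgroup of $F$ lies in $N_F$. So $N_F \leq N_{F_1}$ whenever $F \leq F_1$, and $S$ is the union of all finite perfect subgroups of $G$.
In particular, $1 \neq S \unlhd G$.

\begin{lemma}\label{le:rank1}
There is a prime $p$ such that, for large $F \in \loc$, the group $L_F$ is of Lie type of rank one in characteristic $p$,
and the stabilizer of $\infty$ in $L_F$ is a Borel subgroup.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:normal}(ii), $S \cap U \neq 1$. Suppose that $S \cap U$ has a characteristic subgroup $Z$ of prime order. Then $Z \unlhd B$.
Choose $F$ with $Z \leq N_F$. Since $Z$ acts non-trivially on $\Omega_F$, its conjugates generate the quasisimple group $N_F$.
Hence $Z \leq N_F' \leq D'$, where $D$ is the normal closure of $Z$ in $G$. This contradicts Theorem~\ref{th:prime}.

By Lemma~\ref{le:char}, $S \cap U$ therefore contains $C_p \times C_p$ for some prime $p$.
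For large $F$, this subgroup lies in $U \cap N_F$, which embeds in $L_F$.
We obtain a $p$-triple $(L_F, \Omega_F, U \cap N_F)$ for which Lemma~\ref{le:simple}(b) fails.
As $|L_F| \geq |\Omega_F|$ and $X$ is infinite, $L_F \notin \mathcal{E}_p$ for large $F$. So Lemma~\ref{le:simple}(a) holds.
\end{proof}

\subsection{Description of the root groups}\label{ss:root}

So far, $U \cap N_F$ could be smaller than a root group of $L_F$, and $U$ could induce outer automorphisms. We now exclude both possibilities.

\begin{lemma}\label{le:root}
We have $G = S$. For large $F$, the group $U \cap N_F$ is a Sylow $p$-subgroup of $N_F$, and it is regular on $\Omega_F \setminus \{\infty\}$.
\end{lemma}
\begin{proof}
We only consider large $F$. By section~\ref{ss:lie}, $Z(N_F)$ is then a $p'$-group, and the stabilizer of $\infty$ in $N_F$ is a semidirect product $R_F \rtimes T_F$.
Here $R_F$ is a Sylow $p$-subgroup of $N_F$ which is regular on $\Omega_F \setminus \{\infty\}$, the group $T_F$ fixes $0$, and $[R_F,T_F] = R_F$.
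If $F \leq F_1$, then $R_F$ is a $p$-subgroup of $R_{F_1} \rtimes T_{F_1}$, so $R_F \leq R_{F_1}$.
Hence $R := \bigcup R_F$ is a group acting regularly on $X \setminus \{\infty\}$.

The group $U \cap N_F$ acts freely on the set $\Omega_F \setminus \{\infty\}$, whose size is a power of $p$.
So it is a $p$-group, and lies in $R_F$. This shows that $U \cap S \leq R$.

Let $v \in R_F$ and $h \in T_F$, and let $u \in U$ be the element with $0u = 0v$. Then $[u,h] \in U \cap S \leq R$, and
\[ 0 v^h = 0vh = 0uh = 0u^h = 0u[u,h] = 0v[u,h] . \]
Since $R$ is regular, $[v,h] = [u,h] \in U$. Hence $R_F = [R_F,T_F] \leq U$.
So $R \leq U$, and $R = U$ because both groups are regular. It follows that $U \cap N_F = R_F$, and that $G = SU = S$.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{th:main}
Let $\mouf$ be a Moufang set whose little projective group $G$ is locally finite.
\begin{compactenum}[\rm (i)]
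\item If $\mouf$ is not proper, then $G$ is the affine group of a nearfield.
\item If $\mouf$ is proper, then it is isomorphic to the Moufang set of
\[ \PSL_2(k), \quad \PSU_3(k), \quad \Sz(k) \quad \text{or} \quad \Ree(k) \]
for some locally finite field $k$.
\end{compactenum}
\end{theorem}
\begin{proof}
A sharply $2$-transitive group with a regular normal subgroup is the affine group of a nearfield, so (i) follows from Lemma~\ref{le:normal}(i).
For (ii), we may assume by Theorem~\ref{th:HKS} that $X$ is infinite.

By Lemma~\ref{le:root}, the quasisimple groups $N_F$ form a local system of $G$.
A non-trivial element of $G$ moves some point, so for large $F$ it lies in $N_F \setminus Z(N_F)$.
Hence $G$ is simple, and $G$ embeds in an ultraproduct of groups $L_F$ of rank one. These are linear of degree at most $8$, so $G$ is linear.
By Theorem~\ref{th:linear}, $G$ is a simple group of Lie type over a locally finite field $k$.
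The group $U$ is infinite, and its exponent divides $p^2$.
By Burnside's theorem, a linear group of finite exponent not divisible by the characteristic is finite. So $k$ has characteristic $p$.

Let $B_0$ be a Borel subgroup of $G$, with unipotent radical $V$.
Any two non-trivial elements of $V$ generate a $p$-subgroup of $N_F$ for large $F$.
By Lemma~\ref{le:root}, they lie in a common root group of $\mouf$.
Thus $V \leq U_x$ for some point $x$, and $B_0 \leq G_x$.
If the parabolic subgroup $G_x$ were larger than $B_0$, it would contain a representative of a simple reflection.
Then $U_x \unlhd G_x$ would contain two opposite root subgroups, which do not generate a $p$-group.
So $G_x = B_0$. By double transitivity, the Weyl group has order $2$, i.e.\@ $G$ has rank one.
Then $V$ is transitive on $X \setminus \{x\}$, so $V = U_x$.
\end{proof}

\begin{remark}
In particular, a proper Moufang set with $G$ locally finite is countable, it is a directed union of finite Moufang sets,
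and its root groups are nilpotent of class at most $3$. The group $G$ is simple unless $G = \Ree(\FF_3)$.
\end{remark}

\section{Special Moufang sets}\label{se:special}

We now drop the assumption that $G$ is locally finite. We identify $U$ with $X \setminus \{\infty\}$ by $a \mapsto 0a$, and we keep writing $U$ multiplicatively.
For $1 \neq b \in U$, let $\mu_b$ be the unique element of $U_0 \, b \, U_0$ which interchanges $0$ and $\infty$; it permutes $U \setminus \{1\}$.
The Moufang set is {\em special} if $(a^{-1})\mu_b = (a\mu_b)^{-1}$ for all $a,b \neq 1$.
The following facts are known in this case.
\begin{compactenum}[(S1)]
\item \cite[Proposition 4.6]{DS} Every non-trivial element of finite order in $U$ has prime order. If $U$ is torsion-free, then it is uniquely divisible.
	If $a^n \neq 1$, then $\bigl((a^n)\mu_b\bigr)^n = a\mu_b$.
\item \cite[Lemma 4.4]{DS} If $a, b, ab \neq 1$, then $a\mu_{ab} = b^{-1}a^{-1}\,(a\mu_b)\,b^{-1}$.
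\item \cite{SW} The group $U$ has no proper non-trivial characteristic subgroup.
\item \cite{DST, Segev} If $U$ contains an element of order $2$, or of prime order $p \equiv 1 \pmod 4$, then $U$ is abelian.
\end{compactenum}

We will compute $a\mu_{a^2b}$ in two ways and read the result in a graded Lie algebra.
The relations that appear hold, up to normalization, in the current algebra $t\,\mathfrak{sl}_2[t]$.
The next lemma recovers the one property of that algebra which we need.

\begin{lemma}\label{le:lie}
Let $\mathcal{L}$ be a Lie algebra over a field of characteristic different from~$2$, generated by elements $e,h,f$ with
\begin{gather*}
	[e,[e,h]] = [f,[f,h]] = [h,[e,f]] = 0, \\
	[e,[e,f]] = [h,[h,e]], \qquad [f,[f,e]] = [h,[h,f]] .
\end{gather*}
Let $e_i := (\ad h)^i e$ and $f_i := (\ad h)^i f$. Then $\mathcal{L}$ is spanned by $h$ and the elements $e_i$, $f_j$ and $[e_i,f_j]$, for $i,j \geq 0$.
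\end{lemma}
\begin{proof}
The derivations $\delta := \ad h$ and $\kappa := \ad [e,f]$ commute. The relations give $\kappa e_i = -e_{i+2}$ and $\kappa f_i = f_{i+2}$.

We first show that $a_{i,j} := [e_i,e_j]$ vanishes, by induction on $n = i+j$. This is clear for $n \leq 1$.
For $n \geq 2$, applying $\delta$ to the identities in degree $n-1$ gives $a_{i,n-i} = (-1)^i a_{0,n}$.
Applying $\kappa$ to $a_{0,n-2} = 0$ gives $a_{2,n-2} = -a_{0,n}$. So all $a_{i,n-i}$ vanish.

Let $\mathcal{L}_+$ be the span of the elements $e_i$; it is stable under $\delta$ and $\kappa$.
We show that $t_{i,j,m} := [[e_i,f_j],e_m]$ lies in $\mathcal{L}_+$, by induction on $n = i+j+m$.
By the Jacobi identity, $t_{i,j,m} = t_{m,j,i}$. Hence $t_{n,0,0} = t_{0,0,n} = \kappa e_n \in \mathcal{L}_+$.
Consider the linear map $\xi^i \eta^j \zeta^m \mapsto t_{i,j,m} + \mathcal{L}_+$ on homogeneous polynomials of degree $n$.
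It kills $\xi^n$ and $\zeta^n$. Applying $\delta$ and $\kappa$ to the induction hypothesis, we see that it kills
all multiples of $\xi+\eta+\zeta$ and of $\xi^2-\eta^2+\zeta^2$.
Modulo the first of these polynomials, the second equals $-2\xi\zeta$. So the map is zero.

The same arguments apply with $e$ and $f$ interchanged.
Therefore the span in the statement is stable under $\ad e$, $\ad f$ and $\ad h$, and it equals $\mathcal{L}$.
\end{proof}

\begin{theorem}\label{th:special}
Let $\mouf$ be a special Moufang set. If $U$ has a non-trivial normal subgroup which is locally finite or locally nilpotent, then $U$ is abelian.
\end{theorem}
\begin{proof}
Suppose that $U$ is not abelian. By (S3), $U$ is perfect and has trivial center.
The locally finite radical and the locally nilpotent radical are characteristic, so $U$ itself is locally finite or locally nilpotent.
In the first case, all non-trivial elements have odd prime order, by (S1) and (S4).
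A finite group with this property is a $p$-group or a Frobenius group with complement of prime order \cite{CDLS}, so its derived group is nilpotent.
Hence $U = U'$ is locally nilpotent in both cases.

By (S3) and (S1), $U$ is now either torsion-free and uniquely divisible, or of prime exponent $p$. We set $\FF := \Q$ or $\FF := \FF_p$, respectively.
Groups of exponent $3$ are nilpotent, so in the second case $p \geq 7$ by (S4).
Powers $a^s$ with $s \in \FF$ make sense, and $(a^s)\mu_b = (a\mu_b)^{1/s}$ for $s \neq 0$.

Let $a,b \in U \setminus \{1\}$. We will show that $a$ commutes with $bab^{-1}$. We may assume that $b \notin a^\FF$.
Set $x := a^{-1}$, $y := b^{-1}$ and $w := (a^2)\mu_b$, so that $a\mu_b = w^2$.
Using (S2) twice for $a$, and once for $a^2$, we get
\[ a\mu_{a^2b} = yx^2 \cdot yxw^2y \cdot yx \qquad \text{and} \qquad (a^2)\mu_{a^2b} = yx^2wy . \]
The first element is the square of the second, so $wy^2x^2wy = yxw^2y^2x$. Replacing $a$ by $a^s$, we obtain
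\begin{equation}\label{eq:rel}
	w^{1/s}\,y^2\,x^{2s}\,w^{1/s}\,y = y\,x^s\,w^{2/s}\,y^2\,x^s \qquad \text{for all } s \in \FF^\times .
\end{equation}

Let $c \geq 3$ be at least the nilpotency class of $\langle x,y,w \rangle$.
Let $\Gamma$ be the group with generators $x,y,w$ and relations \eqref{eq:rel} in the category of nilpotent groups of class at most $c$
which are uniquely divisible (if $\FF = \Q$) or of exponent $p$ (if $\FF = \FF_p$).
It maps to $U$, so it suffices to show that $[x,x^y] = 1$ in $\Gamma$.
Let $\Gamma_n$ be the terms of the lower central series. The Lie algebra $\mathcal{L} := \bigoplus \Gamma_n/\Gamma_{n+1}$ over $\FF$
is generated by the classes $e,h,f$ of $x,y,w$.

Expand both sides of \eqref{eq:rel} up to degree $3$ by the Baker--Campbell--Hausdorff formula, which is allowed since $p > 3$.
The terms of degree at most $2$ agree, and the terms of degree $3$ give
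\begin{multline*}
	s^2 [e,[e,h]] + s \bigl( [e,[e,f]] - [h,[h,e]] \bigr) + 2 [h,[e,f]] \\
	+ s^{-1} \bigl( [h,[h,f]] - [f,[f,e]] \bigr) - s^{-2} [f,[f,h]] = 0 .
\end{multline*}
Since $|\FF^\times| \geq 6$, the five coefficients vanish separately. These are the relations of Lemma~\ref{le:lie}.

Choose $s \in \FF^\times$ of multiplicative order at least $4$.
The substitution $x \mapsto x^s$, $y \mapsto y$, $w \mapsto w^{1/s}$ permutes the relations \eqref{eq:rel}, so it defines an automorphism $\theta$ of $\Gamma$.
By Lemma~\ref{le:lie}, the eigenvalues of $\theta$ on $\mathcal{L}$ are among $s$, $1$ and $s^{-1}$; in particular, $s^2$ is not an eigenvalue.

Suppose that all commutators $[x^i,(x^j)^y]$, for $i,j \in \FF$, lie in $\Gamma_n$.
Their classes modulo $\Gamma_{n+1}$ depend biadditively on $(i,j)$. So $\theta$ multiplies these classes by $s^2$, and hence they vanish.
By induction on $n$, all these commutators are trivial.

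We have shown that each element of $U$ commutes with all its conjugates.
By Levi's theorem on $2$-Engel groups, $U$ is nilpotent. This contradicts $Z(U) = 1$.
\end{proof}

\begin{remark}
The relation $wy^2x^2wy = yxw^2y^2x$ was derived from (S1) and (S2) alone, but we can only exploit it in nilpotent groups.
Whether a special Moufang set can have root groups with trivial locally finite and locally nilpotent radicals is left open here.
\end{remark}

\end{document}
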